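\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\newcommand{\I}{\mathcal I}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\BD}{\textsc{$k$-BDMWIS}}

\title{The Complexity of Bounded-Degree Induced Subgraphs of Circle Graphs and of Two-Sided Circular Layouts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A two-sided circular layout avoids crossings by routing some edges around the outside of the circle. If each of these edges may be crossed $k$ times, choosing them optimally amounts to finding a maximum-weight induced subgraph of degree at most $k$ in a circle graph. Klute and N\"ollenburg solved this problem in $O(n^{2k+2})$ time for $n$ chords and asked whether it is fixed-parameter tractable. We show that it is XALP-hard, hence W[1]-hard, and we give a dynamic program with running time $O(n^{\lfloor 3k/2\rfloor+2})$. Under the combinatorial clique hypothesis this exponent is optimal among combinatorial algorithms for $k=2$ and for every odd $k$, and it is within $1/2$ of optimal for all other $k\ge1$. For polynomially bounded integer weights, matrix multiplication reduces the time to $n^{\omega k/2+O(1)}$. Finally, we prove without any hypothesis that the best possible exponent for such weights is $\beta k+o(k)$, where $2^{\beta b}$ is the best possible dependence of SAT on the branchwidth $b$.
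\end{abstract}

\section{Introduction}

In a circular layout the vertices of a graph lie on a circle and its edges are chords. Gansner and Koren~\cite{GK} proposed to remove crossings from such a layout by moving a crossing-free set of edges to the exterior. For a fixed vertex order the best such set is a maximum-weight independent set in the intersection graph of the chords, which is a \emph{circle graph}. It can be found in $O(\ell)$ time, where $\ell$ is the total chord length~\cite{Val}.

Klute and N\"ollenburg~\cite{KN} allowed up to $k$ crossings on each exterior edge. This leads to the bounded-degree maximum-weight induced subgraph problem (\BD) on circle graphs. They proved it NP-hard when $k$ is part of the input. For fixed $k$ and a circle graph with $n$ vertices and maximum degree $\gamma$, their main theorem gives a running time of $O(\gamma^{2k}\ell)\subseteq O(n^{2k+2})$. They left open whether the problem is in FPT or W[1]-hard with respect to $k$.

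We know of no later improvement of this bound, but there is closely related work. Agrawal et al.~\cite{Agr} gave a subexponential algorithm for the unweighted problem when the number of deleted chords is an additional parameter. Firman et al.~\cite{Fir} showed that the outer cycle of an outer $k$-planar drawing has a triangulation whose edges are crossed at most $k$ times each. They deduced that outer $k$-planar graphs have treewidth at most $1.5k+2$, and Pyzik~\cite{Pyz} proved that the factor $1.5$ is tight. Guessing such a triangulation is a natural route to time $n^{1.5k+O(1)}$, although we have not seen this stated. Ren and Bodlaender~\cite{RB} used the triangulation to solve problems on a \emph{given} outer $k$-planar drawing, and showed that \textsc{Binary CSP} is XALP-complete on outer $k$-planar graphs.

\paragraph*{Contribution.}
We answer the question of Klute and N\"ollenburg and give nearly matching upper and lower bounds on the exponent. In Section~\ref{sec:hard} we prove that \BD{} on circle graphs is XALP-hard, both for unit weights and for the weights that model crossing minimization (Theorem~\ref{thm:xalp}). In Section~\ref{sec:alg} we solve it, for arbitrary weights and every fixed $k$, in time
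\[
O(\gamma^{\lfloor 3k/2\rfloor}\ell)\subseteq O(n^{\lfloor 3k/2\rfloor+2})
\]
(Theorem~\ref{thm:main}). This improves the earlier bound for every $k\ge1$; for $k=1$ it replaces $O(n^4)$ by $O(n^3)$. A reduction from \textsc{Clique} (Theorem~\ref{thm:clique}) shows that, under the combinatorial clique hypothesis, no combinatorial algorithm has a smaller exponent if $k$ is odd or $k=2$. For even $k\ge4$ a gap of $1/2$ remains.

For polynomially bounded integer weights, which include those of crossing minimization, we reach time $n^{\omega k/2+O(1)}$, where $\omega$ is the matrix multiplication exponent (Theorem~\ref{thm:mm}). This is $n^{1.186k+O(1)}$ by~\cite{VXXZ}, and $n^{9k/8+O(1)}$ by the recent preprint~\cite{OAIw}. The factor $\omega/2$ is optimal unless the clique algorithm of Ne\v{s}et\v{r}il and Poljak~\cite{NP} can be improved.

Several standard hardness hypotheses have recently been refuted~\cite{AVW,OAIe}, so it is desirable to describe the optimal exponent without one. In Section~\ref{sec:opt} we show that for such weights it is $\beta k+o(k)$, where $\beta$ is the optimal exponent of SAT with respect to branchwidth (Theorem~\ref{thm:opt}).

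\section{Preliminaries}

\subsection{Problem transformation}

\begin{problem}[\BD~\cite{KN}]
The input is a graph $G=(V,E)$ with non-negative weights $w(v)$ on the vertices and $w(u,v)$ on the edges. Among all $S\subseteq V$ for which $G[S]$ has maximum degree at most $k$, maximize
\[
W(S)=\sum_{v\in S}w(v)-\sum_{uv\in E(G[S])}w(u,v).
\]
\end{problem}

We speak of \emph{unit weights} if $w(v)=1$ and $w(u,v)=0$ throughout. We speak of \emph{crossing weights} if $w(v)=\deg(v)$ and $w(u,v)=c$ for a fixed $c\in\{1,2\}$. On the intersection graph of the chords of a layout, crossing weights count the crossings saved in the interior ($c=1$) or in total ($c=2$) when $S$ is moved outside~\cite[Section~2.1]{KN}. Any set of chords with distinct ends is the layout of a matching. Hence hardness for crossing weights is hardness of the layout problem.

\subsection{Interval representation of circle graphs}

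Cutting the circle open turns the chords into a set $\I$ of $n$ intervals with distinct endpoints $1,\dots,2n$. We take this set as the input and switch freely between chords and intervals. Two chords cross if and only if their intervals \emph{overlap}, i.e., each contains exactly one endpoint of the other. A feasible solution of \BD{} is called a \emph{$k$-overlap set}. Let $\gamma\ge1$ bound the number of intervals that overlap any one interval, and let $\ell=\sum_{[a,b]\in\I}(b-a)$, so that $n\le\ell\le n^2$. The notation $O_k$ hides factors that depend only on $k$.

\section{XALP-hardness and lower bounds}\label{sec:hard}

All our lower bounds use the same two steps. We first simulate constraint satisfaction problems by chords, and then simulate programs with a stack by constraints. Neither step may waste crossings, since every extra crossing would be lost in the exponent.

\subsection{From constraints to chords}

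A \emph{binary CSP} is a simple graph whose vertices are variables and whose edges are constraints, each with a list of allowed pairs of values. Its \emph{size} is the total number of allowed pairs. It is \emph{outer $k$-planar} if it comes with a circular layout in which every constraint is crossed at most $k$ times.

\begin{lemma}\label{lem:csp}
From an outer $k$-planar CSP with $s$ constraints and size $M$ one can construct in $O_k(M)$ time a set of $(4k+5)M$ chords that contains a $k$-overlap set of cardinality $(4k+2)M+s$ if and only if the CSP is satisfiable.
\end{lemma}
\begin{proof}
Give each variable an arc of the circle, in the given order. The arc starts with a \emph{base} and continues with one \emph{slot} per value. There are four kinds of chords.
\begin{itemize}
\item For each allowed pair $(a,b)$ of a constraint $uv$, a \emph{wire} joins slot $a$ of $u$ to slot $b$ of $v$. Within a slot we order the ends so that wires leading to different variables do not cross. Let $m_\sigma$ be the number of wire ends in slot $\sigma$; then $\sum_\sigma m_\sigma=2M$.
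\item Slot $\sigma$ gets $m_\sigma$ parallel \emph{lids}, which start just before $\sigma$ and end just after it.
\item Slot $\sigma$ gets $m_\sigma$ parallel \emph{keys}, which run from the base into $\sigma$ and end there before all wires. In the base the keys appear in the order of their slots, so keys of different slots of one variable cross. A key crosses the lids of its slot, but no other lid and no wire of its slot.
\item Every lid and every key gets $k$ \emph{leaves}, short parallel chords around one of its ends. Padding with leaves is also used in the NP-hardness proof of~\cite{KN}.
\end{itemize}
This makes $M+2M+2M+4kM$ chords.

Given a satisfying assignment, select all leaves, the keys of the assigned slots, the lids of all other slots, and for each constraint the wire of its assigned pair. The selected lids and keys cross no selected chord except their leaves. Two selected wires cross only if their constraints do. So we have a $k$-overlap set of the required cardinality.

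Conversely, let $S$ be a $k$-overlap set of at least this cardinality. If $S$ contains a lid or key but misses one of its leaves, exchange the two. Then add all missing leaves. Now a lid or key in $S$ crosses nothing in $S$ but its leaves. Call a slot \emph{open} if $S$ contains one of its keys; each variable has at most one open slot. Charge the lids and keys of $S$ to their slots, and charge every wire of $S$ with an end in a non-open slot to such a slot. An open slot is charged only keys. Any other slot is charged only lids or only wires. So at most $\sum_\sigma m_\sigma=2M$ chords are charged, and at least $s$ wires of $S$ join two open slots. Each constraint has at most one such wire. Hence every constraint has one, and the open slots form a satisfying assignment.
\end{proof}

\subsection{From stack programs to constraints}

A \emph{stack program} of arity $\mu$ works on a stack and on a set of \emph{cells}, each holding one of $N$ symbols. It is a fixed sequence of $T$ instructions of four kinds:
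\begin{itemize}
\item \emph{guess} overwrites a given cell with an arbitrary symbol;
\item \emph{test} checks a predicate of at most $\mu$ given cells;
\item \emph{push} puts the contents of at most $\mu$ given cells on the stack, as one item;
\item \emph{pop} removes the top item and checks a predicate of this item and at most $\mu$ given cells.
\end{itemize}
Predicates are given as tables, and pushes and pops are matched like parentheses. A \emph{run} is a choice of initial contents and guesses that passes all checks. The program \emph{accepts} if some run ends with the contents it started with. An instruction is \emph{outer} if it is a guess or test executed while the stack is empty. Note that a guess followed by an equality test copies one cell to another.

\begin{lemma}\label{lem:stack}
Let the cells of a stack program be grouped into $r\ge1$ registers of at most $t$ cells each. One can construct an outer $(2r-1)$-planar CSP of size $O(rTN^{t+2\mu+1})$ that is satisfiable if and only if the program accepts. If the program has an additional \emph{spare} register of at most $t$ cells that only outer instructions use, the same holds with $2r$ in place of $2r-1$.
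\end{lemma}
\begin{proof}
We prepend three trivial tests, so that the graph below is simple, and number the steps cyclically. The \emph{message} of a step consists of the contents of the cells that it reads, padded to $\mu$ symbols. For each step $s$ in turn we place on the circle the variables
\[
(y_{s,0}),\ z_{s,1},\ y_{s,1},\ z_{s,2},\ y_{s,2},\ \dots,\ z_{s,r},\ y_{s,r},
\]
where $y_{s,0}$ is present only if there is a spare register (register $0$) and step $s$ is outer. A value of $z_{s,i}$ is a message, which must satisfy the predicate if $s$ is a test. A value of $y_{s,i}$ is a message together with a content of register $i$ after step $s$ that is consistent with it. There are three kinds of constraints.
\begin{itemize}
\item Consecutive variables of one step agree on the message.
\item A \emph{track} constraint joins $y_{s,i}$ to the cyclically preceding variable of register $i$. It says that the two contents agree, except in a cell guessed in step $s$.
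\item If the push $s$ is matched with the pop $s'$, a \emph{stack} constraint between $z_{s,1}$ and $y_{s',1}$ checks the predicate of $s'$ on the two messages.
\end{itemize}
Solutions correspond to accepting runs, and each constraint allows at most $N^{t+2\mu+1}$ pairs.

It remains to count crossings. Constraints of the first kind join neighbors on the circle and are not crossed. Call the track constraints of registers $1,\dots,r$ \emph{regular}. The regular constraint $y_{s-1,i}y_{s,i}$ passes over one variable of each of the other $r-1$ registers, which accounts for at most $2(r-1)$ crossings. All its other crossings come from step $s$: at most one with a stack constraint if $s$ is a push or pop, or at most two with spare track constraints if $s$ is outer.

Stack constraints are nested and pass over no outer step. So no two of the stack constraints and spare track constraints cross. Exactly $r$ regular constraints pass over each $z_{s,1}$ and each $y_{s,0}$, and $r-1$ pass over each $y_{s,1}$. Thus a stack constraint has at most $2r-1$ crossings and a spare track constraint has at most $2r$.
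\end{proof}

\subsection{Consequences}

The class XALP consists of the problems that an alternating machine solves in space $f(k)\log n$ with a computation tree of size $f(k)n^{O(1)}$. \textsc{Binary CSP}, given with a tree decomposition and parameterized by its width, is XALP-complete, and XALP-hard problems are W[$t$]-hard for all $t$~\cite{XALP}. The first step of the next proof recovers the hardness result of Ren and Bodlaender~\cite{RB} mentioned above.

\begin{theorem}\label{thm:xalp}
\BD{} on circle graphs, parameterized by $k$, is XALP-hard for unit weights and for crossing weights.
\end{theorem}
\begin{proof}
Take a binary CSP with a rooted tree decomposition whose bags have at most $r$ variables. We traverse the tree by a stack program with $r$ registers of one cell each, which hold the values of the current bag. At a node the program tests the domains and constraints within the bag. Then, for each child, it pushes all cells, guesses the cells that do not hold a variable of the child's bag, and processes the child. Afterwards it restores the bag by guessing all cells and popping with equality checks. The program accepts if and only if the CSP is satisfiable. Lemmas~\ref{lem:stack} and~\ref{lem:csp} turn it into a unit-weight instance of polynomial size with $k=2r-1$.

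For crossing weights, start from $n$ chords with unit weights and let $D=(k+1)(n+3)$. Next to one end of each chord $I$ add a set $C_I$ of $D$ short, pairwise crossing chords. Place them so that exactly $D-\deg(I)$ of them enclose this end and all their right ends come after it. Add a set $A_I$ of $D$ parallel chords that enclose only these right ends. Now $I$ and the chords of $A_I$ have degree $D$, and those of $C_I$ have degree at most $2D$.

A solution that meets $C_I$ contains at most $k+1$ chords of $C_I$ and at most $k$ of $A_I$. They contribute at most $(3k+2)D$, which is less than the weight $D^2$ gained by replacing them with all of $A_I$. So an optimal solution consists of all sets $A_I$ and a $k$-overlap set $S$ of original chords. Its weight lies between $nD^2+D|S|-kn$ and $nD^2+D|S|$. Since $kn<D$, the optimum determines the largest possible $|S|$.

All these constructions take polynomial time, and they can be carried out with $O(k)$ counters and pointers, as XALP-hardness requires.
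\end{proof}

For the exponent we split a clique into groups that meet in pairs, as Abboud, Backurs and Vassilevska Williams~\cite{ABV} did for parsing. Let $c_2=5$, and let $c_k=3(k+1)/2$ for all other $k\ge1$.

\begin{theorem}\label{thm:clique}
Fix $k\ge1$ and $\alpha\ge1$. If \BD{} with unit weights can be solved on circle graphs in $O(n^\alpha)$ time, then for every fixed $K$ a $K$-clique in an $N$-vertex graph can be detected in $O(N^{\alpha K/c_k+8\alpha})$ time.
\end{theorem}
\begin{proof}
Let $t$ be the least even number with $c_kt\ge K$. After adding universal vertices we may assume $K=c_kt$. We write a program of arity $2$ and constant length whose symbols are the vertices. It has $r=\lceil k/2\rceil$ \emph{main} registers of $t$ cells, and a spare register of $t$ cells if $k$ is even.

We use two subroutines. \emph{Check} tests that any two cells hold adjacent, hence distinct, vertices. \emph{Exchange} pushes $c$ once for every ordered pair $(c,c')$ of main cells, possibly equal. It then guesses all main cells and goes through the pairs in reverse order, popping and checking adjacency with $c'$. Thus it replaces the main contents by new vertices that are adjacent to all the old ones.

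If $k$ is odd, the program repeats ``Check, Exchange'' three times. Since an accepting run returns to its initial contents, it exists if and only if there is a clique of $3rt=c_kt$ vertices.

If $k\ge4$ is even, split the spare register into two halves. Let \emph{Shift} copy the first half to the second and then guess the first half. The program repeats ``Check, Shift, Check, Exchange'' three times. In an accepting run the spare register cycles through $(H_0,H_2)$, $(H_1,H_0)$, $(H_2,H_1)$ for three groups $H_i$ of $t/2$ vertices. Each of the three main contents is checked together with two of these pairs, hence with every $H_i$. So the program accepts if and only if there is a clique of $3rt+3t/2=c_kt$ vertices.

If $k=2$, there is one main register. The program repeats ``Check, Exchange, swap the two registers'' five times. The swap uses one more spare cell, which Check ignores. In an accepting run, round $i$ starts with groups $(G_i,G_{i+1})$ and guesses $G_{i+2}$, with indices modulo $5$. Any two of the five groups are compared, so the program accepts if and only if there is a clique of $5t$ vertices.

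In each case Lemmas~\ref{lem:stack} and~\ref{lem:csp} give an instance with degree bound $k$ and $O(N^{t+6})$ chords, and $t<K/c_k+2$.
\end{proof}

The \emph{combinatorial clique hypothesis} asserts that no combinatorial algorithm, informally one that avoids fast matrix multiplication, detects $K$-cliques in time $O(N^{(1-\eps)K})$ for a fixed $\eps>0$ and large $K$; see~\cite{ABV}. Our reduction is combinatorial, so under this hypothesis such algorithms have $\alpha\ge c_k$. For general algorithms, $\alpha<\omega(k+1)/2$ would improve the factor $\omega/3$ in the clique bound $N^{\omega K/3+O(1)}$ of~\cite{NP}.

\section{Algorithms for \BD{} on circle graphs}\label{sec:alg}

We first describe a general dynamic program on ranges of endpoints. We then show that few of its transitions are needed.

\subsection{Notation and definitions}

For $0\le i\le j\le2n$, the \emph{range} $(i,j]$ is the set $\{i+1,\dots,j\}$. For $S\subseteq\I$, let $\delta_S(i,j)$ be the set of intervals of $S$ with exactly one endpoint in $(i,j]$, and let $\deg_S(I)$ be the number of intervals of $S$ that overlap $I$. We write $I_x$ for the interval with endpoint $x$. A set of intervals is \emph{connected} if its overlap graph is.

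A \emph{state} $(i,j,X,d)$ consists of a range, a set $X$ of intervals with exactly one endpoint in it, and \emph{counters} $d\colon X\to\{0,\dots,k\}$. A set $R$ of intervals with both endpoints in $(i,j]$ \emph{fits} the state if $\deg_{R\cup X}(I)\le k$ for all $I\in R$ and $\deg_R(I)=d(I)$ for all $I\in X$. Its \emph{value} is $W(R\cup X)-W(X)$. The sets that fit the \emph{root state}, with range $(0,2n]$ and $X=\emptyset$, are exactly the $k$-overlap sets. In a \emph{base state} we have $j-i\le1$ and $d=0$, and the empty set fits with value $0$.

A \emph{split} $(i,m,j,Y)$ has $i\le m\le j$, and each interval of $Y$ has its endpoints in two different ones of the three parts $(i,m]$, $(m,j]$ and the rest. Put
\[
X_1=\delta_Y(i,m),\qquad X_2=\delta_Y(m,j),\qquad X=\delta_Y(i,j),\qquad Z=X_1\cap X_2.
\]
The split \emph{joins} the states $(i,m,X_1,d_1)$ and $(m,j,X_2,d_2)$ to the state $(i,j,X,d)$ if, with $d_1$ and $d_2$ extended by zero,
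\begin{equation}\label{eq:join}
\begin{aligned}
d_1(I)+d_2(I)+\deg_Y(I)&\le k&&\text{for all }I\in Z,\\
d_1(I)+d_2(I)+\deg_Z(I)&=d(I)&&\text{for all }I\in X.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:join}
If $R_1$ and $R_2$ fit the first two states with values $v_1$ and $v_2$, then $R=R_1\cup R_2\cup Z$ fits the third if and only if~\eqref{eq:join} holds. Its value is $v_1+v_2+W(Y)-W(X)$.
\end{lemma}
\begin{proof}
The set $R\cup X$ is the disjoint union of $R_1$, $R_2$ and $Y$. An interval of $R_1$ overlaps only intervals with an endpoint in $(i,m]$, so within $R\cup X$ it overlaps only members of $R_1\cup X_1$. The same holds for $R_2$ and $R_2\cup X_2$. Hence the conditions on $R_1$ and $R_2$ carry over, and~\eqref{eq:join} states the conditions on $Z$ and $X$. For the same reason $W(R\cup X)=v_1+v_2+W(Y)$.
\end{proof}

\subsection{Properties of $k$-overlap sets}

Fix a $k$-overlap set $S$. A \emph{label} $p$ consists of a position $\rho(p)\in\{0,\dots,2n\}$ and a set $B(p)\subseteq S$. A \emph{decomposition} of $S$ is an ordered binary tree whose nodes are pairs $(p,q)$ of labels with $\rho(p)\le\rho(q)$, such that
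\begin{itemize}
\item the root has positions $0$ and $2n$, and each leaf has $\rho(q)-\rho(p)\le1$;
\item the children of an inner node $(p,q)$ are $(p,s)$ and $(s,q)$ for some label $s$;
\item every node satisfies $\delta_S(\rho(p),\rho(q))\subseteq B(p)\cup B(q)$.
\end{itemize}
A node with range $(i,j]$ determines a state: take $X=\delta_S(i,j)$ and the counters for which the intervals of $S$ inside the range fit. Each inner node determines a split that joins the states of its children to its own. By Lemma~\ref{lem:join}, these joins derive the value $W(S)$ for the root state.

We call an inner node \emph{local} if there are an interval $I\in\I\cup\{[0,2n]\}$, a position $x\in I$ and sets $\A,\B\subseteq\I$ such that
\begin{itemize}
\item $\A$ is empty, or it is connected, contains $I$, and has at most $\lfloor k/2\rfloor+1$ elements;
\item $\B$ is empty, or it is connected, contains $I_x$, and has at most $k+1$ elements;
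\item the sets of the three labels are contained in $\A\cup\B\cup\{I_{x+1}\}$, and their positions are among $0$, $x$, $x+1$ and the endpoints of $\A\cup\B$.
\end{itemize}

The triangulation of Firman et al.~\cite{Fir} is a close relative of the decomposition below. To obtain locality and the exact exponent, we instead use breadth-first search in the arrangement of the chords, in the manner of Baker~\cite{Bak} and Eppstein~\cite{Epp}.

\begin{lemma}\label{lem:structure}
Every $k$-overlap set $S$ has a decomposition with $O_k(n^2)$ nodes in which all inner nodes are local and $|B(p)|\le\lfloor(k+3)/2\rfloor$ for all labels $p$.
\end{lemma}
\begin{proof}
Draw $S$ as chords of a convex polygon with corners $0,\dots,2n$, with no three chords through one point. Let $H$ be the plane graph formed by the polygon and the chords. Its vertices are the corners and the crossings, and a chord $[x,x+1]$ coincides with a side. Each inner face is a convex polygon that has all its incident vertices as corners.

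\emph{Labels.} The \emph{depth} of a vertex is its distance in $H$ from the set of corners. Every crossing chooses a neighbor of smaller depth. Following these choices from $p$ gives a path, the \emph{leg} of $p$, that ends in a corner $\rho(p)$. Legs that meet continue together. Let $B(p)$ consist of the chords that contain a vertex of the leg of $p$.

A corner lies on at most one chord. Each further vertex of a leg adds at most one chord, which crosses an earlier one. So $B(p)$ is connected or empty, and $|B(p)|\le\operatorname{depth}(p)+1$. A chord consists of at most $k+1$ edges of $H$. Hence all depths are at most $\lfloor(k+1)/2\rfloor$, which gives the bound on $|B(p)|$. Moreover, walking to the two ends of the chord shows that
\begin{equation}\label{eq:depth}
\operatorname{depth}(p)+\operatorname{depth}(q)\le k\qquad\text{for every edge $pq$ of $H$ on a chord.}
\end{equation}

\emph{Triangles.} We triangulate every inner face $F$ by a fan from an \emph{apex} $a$. If $F$ is incident with the side from $0$ to $2n$, let $a=0$, $I=[0,2n]$ and $\A=\emptyset$. Otherwise a generic segment from the interior of $F$ to that side leaves $F$ through an edge on a chord $I$. Then $F$ lies in the convex hull of the corners contained in the interval $I$. By~\eqref{eq:depth} this edge has an end $a$ of depth at most $\lfloor k/2\rfloor$, and we let $\A=B(a)$.

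Each triangle of the fan consists of $a$ and an edge $pq$ of $H$. Suppose that $pq$ lies on a chord $J$. Then $J$ meets the convex hull just mentioned, so it has an endpoint $x\in I$. Both $B(p)$ and $B(q)$ contain $J$. Thus $\B=B(p)\cup B(q)$ is connected, and by~\eqref{eq:depth} it has at most $k+1$ elements. If $pq$ lies on no chord, it is a side with corners $x,x+1\in I$, and we let $\B=B(x)$. In both cases the labels of the triangle satisfy the conditions for locality.

\emph{The tree.} Let $pq$ be an edge of the triangulation with $i=\rho(p)<j=\rho(q)$. Together with the two legs it forms a simple path $P$ from corner $i$ to corner $j$. A chord in $\delta_S(i,j)$ either ends in $i$ or $j$, or it has one end on each side of $P$. By planarity it contains a vertex of $P$. So $\delta_S(i,j)\subseteq B(p)\cup B(q)$, which also holds trivially if $i=j$.

If $j-i\ge2$, then $P$ and the polygon sides from $i$ up to $j$ bound a disk $D(p,q)$. Let $pqs$ be the triangle on $pq$ inside this disk. The leg of $s$ either merges with $P$ or ends in a corner between $i$ and $j$. It therefore stays in the disk, and $i\le\rho(s)\le j$. We make $(p,s)$ and $(s,q)$ the children of $(p,q)$, starting the recursion with the side from $0$ to $2n$.

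The disk of a child, if defined, is contained in $D(p,q)$. It does not contain the triangle $pqs$: otherwise $pq$ would lie on its boundary, which consists of edges of legs, polygon sides between $i$ and $j$, and $ps$ or $sq$. So the depth of the tree is at most the number of triangles, which is $O_k(n)$. The inner nodes on one level have disjoint ranges, so there are at most $n$ of them.
\end{proof}

\subsection{An algorithm for max-weight $k$-overlap sets}

\begin{theorem}\label{thm:main}
For every $k\ge0$, a $k$-overlap set of maximum weight can be computed in $O_k(\gamma^{\lfloor3k/2\rfloor}\ell)\subseteq O_k(n^{\lfloor3k/2\rfloor+2})$ time.
\end{theorem}
\begin{proof}
Scanning every interval yields the overlap graph in $O(\ell)$ time. We list all tuples $(I,x,\A,\B)$ as in the definition of a local node. There are $O(\ell)$ pairs $(I,x)$. The connected sets of at most $s+1$ intervals that contain a given interval can be listed in $O_s(\gamma^s)$ time, by repeatedly adding a neighbor of a chosen interval. This gives $O_k(\gamma^{\lfloor k/2\rfloor}\gamma^k\ell)$ tuples.

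For each tuple we list the $O_k(1)$ splits with $i<m<j$ that use only its positions and intervals, together with all counters that satisfy~\eqref{eq:join}. States and overlapping pairs are tuples of $O_k(1)$ integers of size $O_k(n)$. Hence radix sorting links every join to its three states and to its weights in linear total time.

Base states get the value $0$ and all other states start at $-\infty$. We process the joins in order of increasing $j-i$ and let each state keep the largest value offered by Lemma~\ref{lem:join}. By that lemma, every finite value belongs to a fitting set. Conversely, apply Lemma~\ref{lem:structure} to an optimal solution $S$. A split with $m=i$ or $m=j$ just reproduces the state of one child and can be skipped. All other splits of the decomposition are on our list. So the root state receives the value $W(S)$, and a set of this weight is found by tracing back the joins.
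\end{proof}

By Lemma~\ref{lem:structure}, states with $|X|\le k+3$ suffice. For polynomially bounded integer weights, an alternating machine can store such a state and its value, guess a join with $i<m<j$, and verify both children. So the problems in Theorem~\ref{thm:xalp} are in fact XALP-complete.

\subsection{A faster algorithm by matrix multiplication}

We now perform many joins at once, as Dorn~\cite{Dorn} did for branch decompositions.

\begin{theorem}\label{thm:mm}
If the $(\max,+)$-product of $N\times N$ matrices can be computed in $O(N^\tau)$ time, then a $k$-overlap set of maximum weight can be computed in $O_k(n^{\tau(k+3)/2+3})$ time. For integer weights of at most $Q$ and any fixed $\eps>0$, it can be computed in $O_k(Q^{1+\eps}n^{\omega(k+3)/2+4+\eps})$ time.
\end{theorem}
\begin{proof}
We use all states with $|X|\le\kappa=k+3$, in order of increasing $j-i$. For a split write $A=X_1\setminus Z$ and $C=X_2\setminus Z$, so that $X=A\cup C$. Fix $i<m<j$ and the cardinalities $a,z,c$ of $A,Z,C$. Any two of them sum to at most $\kappa$.

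The first matrix has rows $(A,d|_A)$ and columns $(Z,e)$ with $e\colon Z\to\{0,\dots,k\}$. Its entry is the best value of a state $(i,m,X_1,d_1)$ with $d_1+\deg_Z=d$ on $A$ and $d_1+\deg_{X_1}=e$ on $Z$, plus $W(X_1)-W(A)$. The second matrix has rows $(Z,e)$ and columns $(C,d|_C)$. Its entry is the best value of a state $(m,j,X_2,d_2)$ with $d_2+\deg_Z=d$ on $C$ and $d_2+\deg_C\le k-e$ on $Z$, minus the weight of the overlaps between $Z$ and $C$. By Lemma~\ref{lem:join}, the $(\max,+)$-product performs all joins with these parameters.

The dimensions are $O_k(n^a)$, $O_k(n^z)$ and $O_k(n^c)$. Let $g=\min\{a,z,c\}\le\kappa/2$. Cutting the matrices into square blocks of side $n^g$ gives time $O_k(n^{(a+z+c-g)+(\tau-2)g})\subseteq O_k(n^{\tau\kappa/2})$. There are $O_k(n^3)$ products.

For integer weights the finite entries have absolute value $O_k(nQ)$. A $(\max,+)$-product of $N\times N$ integer matrices with finite entries bounded by $M$ takes time $M^{1+o(1)}N^{\omega+o(1)}$~\cite{AGM}, which gives the second bound.
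\end{proof}

Thus the truly subcubic algorithms of Alman and Vassilevska Williams~\cite{AVW} lower the factor $3/2$ for large weights as well.

\section{The optimal exponent}\label{sec:opt}

A \emph{branch decomposition} of a CNF formula $\varphi$ is a rooted binary tree whose leaves are the clauses. The \emph{boundary} of a node consists of the variables that occur both in a clause below it and in some other clause. The \emph{width} is the largest size of a boundary. Let $\beta$ be the infimum of all $c$ such that satisfiability can be decided in $2^{cb}|\varphi|^{O(1)}$ time when a decomposition of width $b$ is given. Let $\alpha_k$ be the infimum of all $\alpha$ such that \BD{} with unit weights can be solved on circle graphs in $O(n^\alpha)$ time.

We relate $\alpha_k$ to $\beta$ by two reductions, in the spirit of Lampis's equivalences for pathwidth~\cite{Lam}. Stack machines are known to capture SAT on formulas of small width~\cite{CLPT}. The point of the first reduction is that a memory of \emph{half} the width suffices.

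\begin{lemma}\label{lem:sat}
For every $\eps>0$ there is a $\mu$ such that a formula with a branch decomposition of width $b$ can be turned in polynomial time into a stack program of arity $\mu$ with $(1/2+\eps)b+O_\eps(1)$ Boolean cells that accepts if and only if the formula is satisfiable.
\end{lemma}
\begin{proof}
\emph{Sharing a value three ways.} We use the construction of Ruzsa and Szemer\'edi~\cite{RS}. By Behrend's theorem~\cite{Beh} there is a set $A\subseteq\{1,\dots,L\}$ of size $L^{1-o(1)}$ in which $g+g'=2g''$ implies $g=g'=g''$. For $w=(a,g)\in\{1,\dots,L\}\times A$ let $f_1(w)=a$, $f_2(w)=a+g$ and $f_3(w)=a+2g$. Then
\begin{equation}\label{eq:behrend}
f_2(w)=f_2(w'),\quad f_3(w')=f_3(w''),\quad f_1(w'')=f_1(w)\quad\Longrightarrow\quad w=w'=w'',
\end{equation}
because the three equations give $g+g'=2g''$. Fixing a large $L$, we obtain maps $f_i\colon\{0,1\}^\lambda\to\{0,1\}^{\lambda'}$ with property~\eqref{eq:behrend} and $\lambda'\le(1/2+\eps)\lambda$. Let $\mu=\lambda+2\lambda'$.

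\emph{Relations of programs.} The \emph{relation} of a program with $R$ Boolean cells is the set of pairs of initial and final contents of its runs. It has $2R$ coordinates. Concatenating two programs composes their relations. A guess at the start or end projects one coordinate away and leaves it unconstrained. A push at the start with a pop at the end imposes any predicate on $\mu$ coordinates.

A program \emph{represents} a set of assignments if its relation equals this set on some coordinates, one per variable, and leaves the others unconstrained. Using $O(\lambda)$ unconstrained coordinates, the last two operations let us move a variable to another coordinate, project it away, or recode a block of variables by the maps $f_i$.

We take $R=\lceil(1/2+\eps)b\rceil+O(\lambda)$. For every node we build a program that represents the assignments of its boundary that extend to satisfy the clauses below it. At the root the boundary is empty, so the program accepts if and only if the formula is satisfiable. At a leaf we start from the program that guesses all cells. If the clause has a variable outside the boundary, we are done. Otherwise we impose the clause literal by literal, keeping the partial disjunction in two alternating extra coordinates.

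\emph{Inner nodes.} The boundaries of the two children and of the node have the form $X\cup Z\cup S$, $Z\cup Y\cup S$ and $X\cup Y\cup S$ for disjoint sets $X,Y,Z,S$. Move variables from the largest of $X,Y,Z$ to $S$ until it is no larger than the second largest. This adds them to the one boundary that lacked them. In a child they are unconstrained, and in the node itself we project them away at the end. Afterwards $2\max\{|X|,|Y|,|Z|\}+|S|\le b$. Pad $S$ with unconstrained variables and cut it into blocks of $\lambda$ variables.

In the program of the first child, recode each block $w$ as $(f_1(w),f_2(w))$. Put $X$ and the $f_1$-parts on initial coordinates, and put $Z$ and the $f_2$-parts on final coordinates. In the program of the second child, recode each block $w'$ as $(f_2(w'),f_3(w'))$. Put $Z$ and the $f_2$-parts on the matching initial coordinates, and put $Y$ and the $f_3$-parts on final coordinates. Each side needs at most $(1/2+\eps)b+\lambda'$ coordinates, so there is enough room throughout.

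Concatenate the two programs, and replace each pair of an $f_1$-part and the corresponding $f_3$-part by a block $w''$ that has these two images. By~\eqref{eq:behrend} this enforces $w=w'=w''$, and any common value remains possible. So the result represents the required set. Every node adds only polynomially many instructions.
\end{proof}

\begin{lemma}\label{lem:tosat}
For every $c$ there is a $C$ such that the following holds for all $k$. Given $n$ intervals with integer weights of at most $n^c$ and a target weight, one can construct in $O_k(n^C)$ time a formula and a branch decomposition of width $(k+C)\log_2n+O_k(1)$, such that the formula is satisfiable if and only if some $k$-overlap set reaches the target.
\end{lemma}
\begin{proof}
\emph{A universal tree.} The shape of the decomposition in Lemma~\ref{lem:structure} is unknown, so we use a universal tree; compare~\cite{Gaw}. An ordered binary tree \emph{contains} every tree obtained from it by repeatedly replacing a subtree with one of its two child subtrees. A \emph{context} is a tree with a marked leaf, which replacements must preserve. Write $V[T]$ for the result of substituting $T$ for the marked leaf of $V$, and $\langle T,T'\rangle$ for a root with subtrees $T$ and $T'$. Let $U_0$ be a leaf, let $V_0$ be a marked leaf, and let
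\[
U_s=V_{s-1}[\langle U_{s-1},U_{s-1}\rangle],\qquad V_s=V_{s-1}[\langle U_s,\langle V_{s-1},U_s\rangle\rangle].
\]
These have size $2^{O(s)}$. By induction, $U_s$ contains every tree and $V_s$ every context with fewer than $2^s$ inner nodes. To see this, cut at a lowest node whose subtree has at least $2^{s-1}$ inner nodes, or at the root if there is none; in a context, choose it among the ancestors of the mark. Hence a tree $U$ of size $O_k(n^{O(1)})$ contains all trees that arise in Lemma~\ref{lem:structure}.

View $U$ as a triangulated polygon. Its nodes are sides and diagonals $(p,q)$, and an inner node forms a triangle with its children $(p,s)$ and $(s,q)$. A decomposition contained in $U$ extends to all of $U$: where a left or right child of $(p,q)$ was discarded, give all its polygon vertices the label of $p$ or $q$, respectively. The added ranges are empty. So every $k$-overlap set has a decomposition of shape $U$ with $|B(p)|\le h=\lfloor(k+3)/2\rfloor$.

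\emph{The formula.} Each polygon vertex gets a position and $h$ \emph{fields}, each blank or holding an interval. Each node $(p,q)$ gets a value and one counter for each of the $2h$ fields of $p$ and $q$. This describes a state: $X$ consists of the intervals in these fields with exactly one endpoint in the range, and each uses the counter of its first field. We require base states of value $0$ at the leaves, and the root state with at least the target value at the root. In every triangle we require a join with the value given by Lemma~\ref{lem:join}. By that lemma and the previous paragraph, these requirements can be met if and only if the target can be reached.

To express a join, give the triangle a \emph{type} of $O_k(1)$ bits. It records which of the $3h$ fields are blank, equal or overlapping, and in which of the three parts each endpoint lies. Every entry is verified by a constraint on the type, the three positions and at most two fields. Given the type, the condition that the three states are joined involves no fields. The term $W(Y)-W(X)$ is a sum of terms that each depend on the type and at most two fields.

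Assign every constraint and term of the triangle to one of its sides whose ends own the fields involved. Add up the terms of each side by a chain of partial sums. A last constraint relates the three totals to the three values. Each constraint involves $O(\log n)+O_k(1)$ bits, so its truth table yields $O_k(n^{O(1)})$ clauses.

\emph{The width.} Replace the tree edge above each node $(p,q)$ of $U$ by a path. Attach to this path the clauses assigned to $(p,q)$, keeping each chain of partial sums in order. A boundary on the path contains the $2h\le k+3$ fields of $p$ and $q$. Apart from these it contains only $O(1)$ positions, values, sums, types and lists of counters, all from the two adjacent triangles. The boundary of a single clause has $O(\log n)+O_k(1)$ bits. This gives the stated width.
\end{proof}

\begin{theorem}\label{thm:opt}
For all $k\ge1$ we have $\alpha_k\ge\beta k$, and $\alpha_k=\beta k+o(k)$ as $k\to\infty$. The same holds for integer weights bounded by any fixed power of $n$.
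\end{theorem}
\begin{proof}
Let $\alpha>\alpha_k$ and $r=\lceil k/2\rceil$. Distribute the cells of the program from Lemma~\ref{lem:sat} evenly over $r$ registers. Since $2r-1\le k$, Lemmas~\ref{lem:stack} and~\ref{lem:csp} give an equivalent unit-weight instance with degree bound $k$ and $2^{(1/2+\eps)b/r}|\varphi|^{O(1)}$ chords. Hence $\beta\le\alpha(1+2\eps)/(2r)$ for every $\eps>0$, and so $\alpha_k\ge2r\beta\ge k\beta$.

Conversely, for every $\eps>0$ there are a constant $C'$ and a SAT algorithm with running time $2^{(\beta+\eps)b}|\varphi|^{C'}$. With Lemma~\ref{lem:tosat} and binary search on the target, it solves \BD{} in $O_k(n^{(\beta+\eps)(k+C)+CC'}\log n)$ time. As $C$ and $C'$ do not depend on $k$, we get $\limsup_k\alpha_k/k\le\beta+\eps$.
\end{proof}

Theorems~\ref{thm:mm} and~\ref{thm:opt} give $\beta\le\omega/2$, in agreement with Dorn's method~\cite{Dorn}. If the factor $\omega/3$ for clique detection is optimal, then Theorems~\ref{thm:clique} and~\ref{thm:mm} give $\beta=\omega/2$ and, more precisely,
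\[
\omega(k+1)/2\le\alpha_k\le\omega(k+3)/2+4.
\]

\section{Open questions}

For even $k\ge4$, the upper bound $3k/2+2$ on the combinatorial exponent and the conditional lower bound $3k/2+3/2$ do not meet. Which of them is correct?

Our algorithms and the XALP-hardness apply to crossing weights. However, the reduction to crossing weights squares the number of chords, so our lower bounds on the exponent carry over only with a loss of a factor of two. We do not know whether crossing minimization is really easier than the general problem.

Finally, the value of $\beta$ is open. By Theorem~\ref{thm:opt}, improving the factor $\omega/2$ for circle graphs is equivalent to improving it for SAT, and by Theorem~\ref{thm:clique} either would give a faster algorithm for finding cliques.

\end{document}
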